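\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\T{\mathbf T}
\def\E{\mathbf E}
\def\HH{\mathcal H}
\def\la{\langle}
\def\ra{\rangle}

\title{Homoclinic groups, local rank, and disjointness\\ from Gaussian and Poisson actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ergodic Gaussian automorphisms and ergodic Poisson suspensions are shown to be disjoint from all ergodic automorphisms of positive local rank. In particular, a Poisson suspension never has rank one. We also prove that positive local rank alone makes Gordin's homoclinic group trivial, and we construct a weakly mixing automorphism of rank one whose weakly homoclinic group is ergodic. This answers questions of Ryzhikov and confirms a conjecture of Kanigowski and Lema\'nczyk.

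Bibliography: 17 titles. MSC: 37A05, 28D05, 60G10.

Key words and phrases: homoclinic groups, rank one, local rank, Gaussian systems, Poisson suspensions, disjointness.
\end{abstract}

\section{Introduction}

For an automorphism $T$ of a standard probability space $(X,\mu)$ we write $Tf=f\circ T$.

\medskip
{\bf Homoclinic groups.} Gordin's group $H(T)$ \cite{G} consists of the automorphisms $S$ such that
\begin{equation}\label{hom}
\|ST^nf-T^nf\|\to0,\quad n\to+\infty,\qquad f\in L_2(\mu).
\end{equation}
Ryzhikov \cite{R19} studied two larger groups. The weakly homoclinic group $WH(T)$ is obtained by requiring (\ref{hom}) in the Ces\`aro sense, and the group $H_P(T)$ by requiring it along an infinite set $P$.

\medskip
{\bf Rank.} The local rank $\beta(T)$ of an ergodic automorphism is the supremum of the numbers $\beta$ for which there are towers
$$D_j=\bigsqcup_{0\le i<h_j}T^iB_j,\qquad \mu(D_j)\to\beta,$$
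with the following property: for every $f\in L_2$ there are functions $f_j$, constant on the levels of $D_j$, with $\|1_{D_j}(f-f_j)\|\to0$. Rank one means $\beta(T)=1$, and finite rank implies $\beta(T)>0$.

It is proved in \cite{R19} that $WH(T)$ is ergodic for weakly mixing Gaussian and Poisson systems, and trivial for mixing automorphisms of rank one. Moreover, a rank one automorphism is rigid if $WH(T)$ contains an aperiodic element. It follows that a Poisson suspension of rank one would have to be rigid. Question 5 of \cite{R19} asks what happens in the remaining, rigid, case, and notes that non-ergodicity of $WH(T)$ there would exclude rank one for all Poisson suspensions. We prove this last statement in a much stronger form.

\begin{theorem}\label{main}
An ergodic Gaussian automorphism, an ergodic Poisson suspension, and the direct product of two such systems are disjoint from every ergodic automorphism of positive local rank.
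\end{theorem}

\begin{corollary}
Every non-trivial factor of an ergodic Gaussian automorphism or Poisson suspension has local rank zero. In particular, it is not of finite rank.
\end{corollary}

Indeed, a system is not disjoint from its non-trivial factors.

\medskip
{\bf Earlier results.} De la Rue \cite{Rue} proved that a Gaussian automorphism itself has local rank zero. For Poisson suspensions, Parreau and Roy \cite{PR} excluded rank one in the non-rigid case, and they record Ryzhikov's remark that the same proof excludes positive local rank in that case. Janvresse, Roy and de la Rue \cite{JRR} obtained disjointness from local rank one for a special class of mildly mixing suspensions. Disjointness of Gaussian and Poisson systems from classes with few self-joinings was established in \cite{RT}, \cite{LPR}. Kanigowski and Lema\'nczyk \cite{KL} point out that de la Rue's argument does not apply to factors. They conjecture that Gaussian systems are disjoint from rank one, or even local rank one, automorphisms, and they ask about local rank one for Poisson systems. Theorem \ref{main} settles both problems.

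\medskip
{\bf Homoclinic groups in the rigid case.} The next two theorems answer the rest of Question 5. The first needs no assumption on mixing or rigidity. The second shows that its analogue for $WH(T)$ is false, so Theorem \ref{main} cannot be reached by the route proposed in \cite{R19}.

\begin{theorem}\label{triv}
If $T$ is an ergodic automorphism of a non-atomic space and $\beta(T)>0$, then $H(T)=\{I\}$.
\end{theorem}

\begin{theorem}\label{ex}
There is a rigid weakly mixing automorphism $T$ of rank one for which $WH(T)$ is ergodic. Moreover, $H_P(T)$ is ergodic for some set $P\subset\mathbf N$ of density one.
\end{theorem}

The paper contains:

(\S2) three lemmas on joinings of Gaussian and Poisson systems;

(\S3) the proof of Theorem \ref{main};

(\S4) the proofs of Theorems \ref{triv} and \ref{ex}, which do not depend on \S\S2--3.

Some remaining questions are listed in \S5.

\section{Joinings of Gaussian and Poisson actions}

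In \S\S2--3, $(X,T)$ is the product of an ergodic Gaussian system and an ergodic Poisson suspension, either of which may be trivial. The letter $T$ also denotes the transformation of any extension of $X$. For the standard facts recalled below see \cite{Ja}, \cite{LP}.

The Gaussian factor is given by an isonormal process $\xi$ on a real Hilbert space $\HH'$ and an orthogonal operator on $\HH'$. The Poisson factor is given by an automorphism of a $\sigma$-finite space $(\Omega,m)$. Together they define an orthogonal operator $U$ on $\HH=\HH'\oplus L_2(m)$. Ergodicity of the two factors means that the maximal spectral type $\sigma$ of $U$ is continuous, and then $X$ is weakly mixing. We have
$$L_2(X)=\bigoplus_{n\ge0}\HH_n,$$
where $T$ acts on $\HH_n$ as the $n$-th symmetric power of $U$, with spectral type $\sigma^{*n}$. For $0\le t\le1$ let $\Gamma_t$ be the Markov operator equal to $t^n$ on $\HH_n$.

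\medskip
{\bf The noise.} Take an isonormal process on $\HH'\otimes L_2(\R)$ and an independent Poisson process on $\Omega\times\R$, with the dynamics acting trivially on $\R$. Call this system $\mathcal N$. For $A\subset\R$ of finite Lebesgue measure $|A|$, let $x_A$ consist of the process $a\mapsto\xi(a\otimes1_A)$ and the projection to $\Omega$ of the points lying in $\Omega\times A$. The $x_A$ are additive in $A$ and independent for disjoint sets. If $|A|=1$, then $x_A$ is a factor map onto $X$. If $|A|=|A'|=1$ and $|A\cap A'|=t$, Mehler's formula gives
$$\E\big(f(x_{A'})\mid x_A\big)=\Gamma_tf(x_A).$$
We call a pair with this joint law \emph{$t$-correlated}.

The system $\mathcal N$ is weakly mixing. It is also relatively weakly mixing over $x_A$, and over $(x_A,x_{A'})$ when $A\cap A'=\emptyset$. Indeed, it is recovered from these factors by adding independent Gaussian and Poisson systems and attaching independent marks to the Poisson points. Its relative square is therefore again a product of ergodic Gaussian and Poisson systems.

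We use relative weak mixing in the following standard form.

\medskip
$(*)$ \emph{Let $\mathcal N'\to X'$ be a relatively weakly mixing extension of an ergodic system, and let $Z'\to X'$ be any extension. Then every bounded invariant function $F$ on $\mathcal N'\times_{X'}Z'$ is $Z'$-measurable.}

\medskip\noindent
To see this, subtract $\E(F\mid Z')$ and regard $F$ as the kernel of a field $J$ of Hilbert--Schmidt operators from the fibres of $Z'$ to those of $\mathcal N'$. The kernel of $JJ^*$ is an invariant function of mean zero on $\mathcal N'\times_{X'}\mathcal N'$, so $J=0$.

\medskip
{\bf Invariant functions.} Let $(Z,\lambda)$ be an ergodic extension of $X$, with conditional measures $\lambda_x$. Let $k:Z\to K$ be its Kronecker factor, a rotation of a compact abelian group. The factors $X$ and $K$ are independent. Define a self-joining $\nu_t$ of $Z$ as follows: choose a $t$-correlated pair $(x,x')$, and then choose $z,z'$ independently with laws $\lambda_x,\lambda_{x'}$. The proof of the next lemma adapts Popa's malleability argument \cite{Po}.

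\begin{lemma}\label{inv}
For $0\le t<1$, every invariant function of $(Z\times Z,\nu_t)$ is a function of $k'-k$, where $k=k(z)$, $k'=k(z')$.
\end{lemma}

\begin{proof}
A bounded invariant function $F(z,z')$ is the kernel of operators
$$J(x,x'):L_2(\lambda_x)\to L_2(\lambda_{x'}).$$
The kernel of $J^*J$ is a bounded invariant function on the relative product, over $x$, of the system of pairs $(x,x')$ with $Z\times_XZ$. By $(*)$ it does not depend on $x'$. Hence $\mathcal M_x=(\ker J(x,x'))^\perp$ depends only on $x$. Similarly, the closure $\mathcal M'_{x'}$ of the range of $J(x,x')$ depends only on $x'$.

Choose $r$ with $r(1-t)\ge1$ and put $x_i=x_{[i(1-t),\,i(1-t)+1]}$ for $0\le i\le r$. Neighbouring terms are $t$-correlated, while $x_0$ and $x_r$ are independent. Let $J_i=J(x_{i-1},x_i)$ for odd $i$, and $J_i=J(x_i,x_{i-1})^*$ for even $i$. For odd $i$ the operator $J_i$ maps $\mathcal M_{x_{i-1}}$ injectively into $\mathcal M'_{x_i}$. For even $i$ it maps $\mathcal M'_{x_{i-1}}$ injectively into $\mathcal M_{x_i}$. So the null space of $J_r\cdots J_1$ is exactly $\mathcal M_{x_0}^\perp$.

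The kernel of this product is a bounded invariant function on $\mathcal N\times_{X\times X}(Z\times Z)$, where $Z\times Z$ carries the product measure. By $(*)$ it is an invariant function on $Z\times Z$, and hence a function on $K\times K$. Thus the product annihilates everything orthogonal to the functions of $k$, and $\mathcal M_x$ consists of functions of $k$.

This says that $F$ depends on $z$ only through $(x,k)$. By symmetry it depends on $z'$ only through $(x',k')$. The system of pairs $(x,x')$ is weakly mixing and independent of $(k,k')$. So $F$ is an invariant function on $K\times K$, that is, a function of $k'-k$.
\end{proof}

{\bf Almost invariant sets.} Weak limits of powers of Gaussian and Poisson automorphisms are ergodic joinings; this is the ELF property of \cite{DFLP}. We need the following variant.

\begin{lemma}\label{elf}
Suppose that $W_j\subset Z$ and $\lambda(W_j\triangle TW_j)\to0$. Then for all $f\in L_2(X)$, $G\in L_2(Z)$ and all integers $q_j$,
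$$\int_{W_j}T^{q_j}f\cdot G\,d\lambda-\lambda(W_j)\int T^{q_j}f\cdot G\,d\lambda\to0 .$$
\end{lemma}

\begin{proof}
For $a=(a',a'')\in\HH$ with $a''\in L_1\cap L_\infty$, consider the exponential vector
$$e(a)=\exp\Big(\xi(a')-\tfrac12\|a'\|^2-\int a''dm\Big)\prod_\omega(1+a''(\omega)),$$
where the product is over the Poisson configuration. These vectors span a dense subspace of $L_2(X)$, and
\begin{equation}\label{prod}
Te(a)=e(Ua),\quad \la e(a),e(b)\ra=e^{\la a,b\ra},\quad e(a)e(b)=e^{\la a,b\ra}e(a+b+a''b'').
\end{equation}
In particular, $e$ is uniformly continuous on bounded subsets of $\HH$.

We may assume that $f=e(a)$, that $G$ is real and bounded, and, passing to a subsequence, that $U^{q_j}\to\tilde U$ weakly. The operator $\tilde U$ commutes with $U$ and preserves the class of admissible vectors $a$. Also $T^{q_j}\to\tilde T$ weakly on $L_2(X)$, where $\tilde Te(b)=e(\tilde Ub)$.

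Since $\sigma$ is continuous, $\la c,U^lc\ra\to0$ in density for every $c\in\HH$. Apply this to $a$, to $\tilde Ua$, and to the squares of their Poisson components, noting that $\|a''\,U^la''\|^2=\la (a'')^2,U^l(a'')^2\ra$. By (\ref{prod}), each of the functions $\tilde T(f\cdot T^lf)$ and $\tilde Tf\cdot T^l\tilde Tf$ differs from $e(\tilde Ua+U^l\tilde Ua)$ by a vector that tends to zero in density.

Put $\varphi_j=T^{q_j}f\cdot G$ and $\varphi=\tilde Tf\cdot G$. Then $\int\varphi_j\to\int\varphi$, and
$$\lim_j\la\varphi_j,T^l\varphi_j\ra=\int\tilde T(f\cdot T^lf)\,G\cdot T^lG\,d\lambda .$$
The right side differs from $\la\varphi,T^l\varphi\ra$ by a bounded sequence that tends to zero in density. Since $Z$ is ergodic, the averages $A_L=L^{-1}\sum_{0\le l<L}T^l$ satisfy
$$\lim_L\lim_j\Big\|A_L\varphi_j-\int\varphi_j\Big\|=0 .$$
Finally, the $\varphi_j$ are bounded in $L_2$ and the sets $W_j$ are almost invariant, so $\int_{W_j}(\varphi_j-A_L\varphi_j)\to0$ for each fixed $L$.
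\end{proof}

{\bf Reverse hypercontractivity.} Let $\mathcal R$ be the operator on a finite product of probability spaces that resamples each coordinate independently with probability $1/2$. Mossel, Oleszkiewicz and Sen \cite{MOS} proved that for positive functions $u$,
\begin{equation}\label{mos}
\exp\E\log\mathcal Ru\ \ge\ (\E\sqrt u)^2 .
\end{equation}
This is the case $q=0$, $p=1/2$, $t=\log2$ of their inequality for tensor products of simple operators. It is stated there for finite spaces. For $\varepsilon\le u\le1$ the general case follows by conditioning on finite product partitions.

\begin{lemma}\label{rev}
If $0\le u\le1$ on $X$, then $\int\log\Gamma_{1/2}u\ge2\log\int u$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $u\ge\varepsilon>0$. Regard $u(x_{[0,1]})$ as a function of the $N$ independent variables $x_{[(i-1)/N,\,i/N]}$. The conditional expectation of $\mathcal Ru$ given $x_{[0,1]}$ is $\E\,\Gamma_{t_N}u$, where $Nt_N$ has the binomial law with parameters $N$ and $1/2$. By (\ref{mos}), Jensen's inequality and $\sqrt u\ge u$, we get $\int\log(\E\,\Gamma_{t_N}u)\ge2\log\int u$. As $N\to\infty$, $\E\,\Gamma_{t_N}u\to\Gamma_{1/2}u$ in $L_2$.
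\end{proof}

\section{Local rank and disjointness}

Let $(Y,\mu,R)$ be ergodic, with towers $D_j$ as in \S1 and $\mu(D_j)\to\beta>0$. A periodic ergodic system is disjoint from $X$, so we assume that $Y$ is non-atomic. Then $h_j\to\infty$.

Suppose that Theorem \ref{main} fails. Then there is an ergodic joining $\lambda$ of $X$ and $Y$ that is not the product measure. We apply \S2 to $Z=(X\times Y,\lambda)$, with points $z=(x,y)$.

The plan is as follows. The towers allow us to imitate the joinings $\nu_t$ by powers of $R$ (Lemma \ref{shift}). This forces the conditional expectation of some function on $Y$ to lie in finitely many of the spaces $\HH_n$ (Lemma \ref{deg}). A certain polynomial kernel is then the Gram matrix of uniformly bounded functions (Lemma \ref{gram}), and we show that this is impossible.

\medskip
{\bf Notation.} Define $Q:L_2(Y)\to L_2(X\times K)$ by $Qg=\E(g(y)\mid x,k)$. Let $P_n$ be the projection onto $\HH_n\otimes L_2(K)$, and put
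$$V=\overline{Q^*\Big(\bigoplus_{n\ge1}\HH_n\otimes L_2(K)\Big)}\subset L_2(Y).$$
The space $V$ is non-zero, because $\lambda$ is not the product measure. It is invariant and has continuous spectrum, so $P_0Q=0$ on $V$. The operator $Q$ is injective on $V$. Let $n_0\ge1$ be the least $n$ with $P_nQ|_V\ne0$. For $\kappa\in K$, let $\tau_\kappa$ be the translation by $\kappa$ in $L_2(K)$.

Put $L_j=[h_j/2]$, and let $D_j^-$ be the union of the lowest $L_j$ levels of $D_j$. Subsets of $Y$ are also regarded as subsets of $Z$. For $z\in D_j^-$, let $s(z)$ be the number of the level containing $y$.

Let $O$ be a neighbourhood of zero in $K$, of Haar measure $|O|$. Averaging over the translates of $O$, we find $k_j\in K$ such that for large $j$
\begin{equation}\label{Ej}
E_j=D_j^-\cap\{k\in k_j+O\}\quad\text{satisfies}\quad\lambda(E_j)\ge c:=\beta|O|/3 .
\end{equation}
Put $u_j(x)=\lambda_x(E_j)$.

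\medskip
{\bf Imitating joinings by powers.} The approximation of joinings by pieces of off-diagonal measures is a standard method for finite rank, see \cite{R92}. Here Lemma \ref{elf} lets us replace the pieces by whole powers.

\begin{lemma}\label{shift}
For $g\in V$, $g'\in L_2(Y)$ and $0\le t<1$,
$$\int_{D_j^-\times D_j^-}\Big|\la R^{s(z')-s(z)}g,g'\ra-\la(\Gamma_t\otimes\tau_{k'-k})Qg,Qg'\ra\Big|\,d\nu_t\to0 .$$
\end{lemma}

\begin{proof}
Under $\nu_t$, the pair $(k,k')$ is uniformly distributed and independent of $(x,x')$. The conditional expectation of $g(y')\overline{g'(y)}$ given $x,x',k,k'$ equals $Qg(x',k')\overline{Qg'(x,k)}$. By Lemma \ref{inv} and the ergodic theorem,
\begin{equation}\label{av}
\frac1{L_j}\sum_{0\le l<L_j}g(R^ly')\overline{g'(R^ly)}\ \to\ \la(\Gamma_t\otimes\tau_{k'-k})Qg,Qg'\ra\quad\text{in }L_1(\nu_t).
\end{equation}

On $D_j^-\times D_j^-$, all the points occurring in this sum lie in $D_j$. So, with an error tending to zero in $L_1$, we may replace $g,g'$ there by their approximations $g_j,g_j'$ that are constant on levels. If $s(z)=p$ and $s(z')=q$, the average then becomes
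$$\frac1{\mu(W)}\int_WR^{q-p}g_j\cdot\overline{g_j'}\,d\mu,\qquad W=\bigsqcup_{0\le l<L_j}R^{p+l}B_j .$$
We have $\mu(W)\to\beta/2$, and both $W$ and $R^{q-p}W$ lie in $D_j$. Hence we may replace $g_j,g_j'$ back by $g,g'$, with an error tending to zero uniformly in $p,q$.

It remains to show that, uniformly in $p$ and $q$,
$$\int_WR^{q-p}g\cdot\overline{g'}\,d\mu-\mu(W)\la R^{q-p}g,g'\ra\to0 .$$
By linearity and continuity it is enough to take $g=Q^*(f\otimes\chi)$, where $\chi$ is a character of $K$. In that case the claim is Lemma \ref{elf} with $G=\chi(k)\overline{g'(y)}$, applied to arbitrary sequences $p_j,q_j$. The eigenvalue of $\chi$ only contributes a common factor of modulus one.
\end{proof}

{\bf Bounded degree.} In the rest of this section, spectral measures live on the unit circle $\T$, written multiplicatively.

\begin{lemma}\label{deg}
There is a unit vector $g\in V$ such that $P_nQg=0$ for all $n>2n_0$.
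\end{lemma}

\begin{proof}
The spectral type of $\bigoplus_{n>2n_0}\HH_n\otimes L_2(K)$ is a countable combination $\Sigma$ of measures $\sigma^{*n}*\delta_\zeta$ with $n>2n_0$. It suffices to prove the following claim.

\smallskip
\emph{If the spectral measure $\rho$ of a unit vector $g\in V$ satisfies $\rho\ll\sigma^{*n}*\delta_\zeta$ with $n>2n_0$, then $P_{n_0}Qg=0$.}
\smallskip

Indeed, take a vector in $V$ that is not annihilated by $P_{n_0}Q$. Its spectral component absolutely continuous with respect to $\Sigma$ is an orthogonal sum of multiples of vectors as in the claim. So its component singular to $\Sigma$ is non-zero, and after normalization it is the required vector.

Suppose that the claim is false, and put $a=\frac14\|P_{n_0}Qg\|^2>0$. Choose $O$ so small that
$${\rm Re}\,\la(I\otimes\tau_\kappa)P_{n_0}Qg,P_{n_0}Qg\ra\ge2a\qquad\text{for }\kappa\in\overline{O-O}.$$
This fixes the constant $c$ in (\ref{Ej}). Let $0<t<a$.

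Let $\pi(\theta_1,\dots,\theta_n)=\zeta\theta_1\cdots\theta_n$. Let $\eta$ be the measure on $\T^n$ whose density with respect to $\sigma^{\otimes n}$ is $\big(d\rho/d(\sigma^{*n}*\delta_\zeta)\big)\circ\pi$. It is a symmetric probability measure, and $\pi_*\eta=\rho$. Its one-dimensional marginal $\sigma'$ satisfies $\sigma'\ll\sigma$, so $\sigma'$ is continuous.

\smallskip
\emph{Step 1: choice of a sequence of powers.} Let $\mathcal P_i$ be the partition of $\T$ into $2^i$ equal arcs, and put
$$N_i(q)=\big\|\E_{\sigma'}(\theta^q\mid\mathcal P_i)\big\|^2_{L_2(\sigma')}=\int\theta^q\,d\gamma_i(\theta).$$
Here $\gamma_i$ is the law of the ratio of two points of law $\sigma'$ that lie in the same arc of $\mathcal P_i$ and are conditionally independent given that arc. In particular, $\gamma_i(\{1\})=0$. The numbers $N_i(q)$ are non-negative and non-decreasing in $i$.

For $\theta\in\T$ put $v(x)=\int_{D_j^-}\theta^{s(z)}d\lambda_x(z)$. Then $|v|\le1$, and
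$$\int_{D_j^-\times D_j^-}\theta^{s(z')-s(z)}d\nu_t=\la\Gamma_tv,v\ra\le t+\Big|\int v\Big|^2\le t+\Big|\frac1{L_j}\sum_{0\le s<L_j}\theta^s\Big|^2 .$$
Integrating with respect to $\gamma_i$ gives
$$\limsup_j\int_{D_j^-\times D_j^-}N_i\big(s(z')-s(z)\big)\,d\nu_t\le t .$$
On the other hand, $\nu_t(E_j\times E_j)=\la\Gamma_tu_j,u_j\ra\ge c^2$. By Markov's inequality, for large $j$ we have $N_i(s(z')-s(z))\le2t/c^2$ on a part of $E_j\times E_j$ of measure at least $c^2/3$. By Lemma \ref{shift}, a suitable point of this part gives $q_i\in\Z$ and $\kappa_i\in O-O$ such that
$$N_i(q_i)\le2t/c^2,\qquad\big|\la R^{q_i+l}g,g\ra-\la(\Gamma_t\otimes\tau_{\kappa_i})QR^lg,Qg\ra\big|<1/i\quad\text{for }|l|\le i .$$
Pass to a subsequence along which $\kappa_i\to\kappa$, the numbers $\zeta^{q_i}$ converge, and the functions $\theta^{q_i}$ converge weak-$*$ to $M$ in $L_\infty(\rho)$ and to $b$ in $L_\infty(\sigma)$.

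\smallskip
\emph{Step 2: estimates of the limits.} For fixed $l$ we have
$$\|\E_{\sigma'}(b\mid\mathcal P_l)\|^2=\lim_iN_l(q_i)\le2t/c^2 .$$
Letting $l\to\infty$, we get
\begin{equation}\label{b}
\int|b|^2d\sigma'\le2t/c^2 .
\end{equation}
Next, for all $g_1,g_2$ in the cyclic space of $g$,
$$\la M(R)g_1,g_2\ra=\la(\Gamma_t\otimes\tau_\kappa)Qg_1,Qg_2\ra .$$
By the definition of $n_0$, the right side is at most $t^{n_0}\|g_1\|\|g_2\|$ in modulus, so $|M|\le t^{n_0}$. Taking $g_1=g_2=g$ gives
$$\int|M|\,d\rho\ge2at^{n_0}-t^{n_0+1}\ge at^{n_0}.$$
Since $w^{2/n}\ge w$ on $[0,1]$, we can apply this to $w=t^{-n_0}|M|$ and obtain
\begin{equation}\label{M}
\int|M|^{2/n}d\rho\ge at^{2n_0/n}.
\end{equation}

\smallskip
\emph{Step 3: comparison.} We compute the weak-$*$ limit of $\pi^{q_i}$ in $L_\infty(\eta)$ in two ways. Since $\pi_*\eta=\rho$, it equals $M\circ\pi$. Since $\eta\ll\sigma^{\otimes n}$, it equals $(\lim\zeta^{q_i})\,b(\theta_1)\cdots b(\theta_n)$. By the inequality between the geometric and arithmetic means,
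$$\int|M|^{2/n}d\rho=\int\prod_{l=1}^n|b(\theta_l)|^{2/n}d\eta\le\int|b|^2d\sigma' .$$
With (\ref{b}) and (\ref{M}), this gives $at^{2n_0/n}\le2t/c^2$ for all $0<t<a$. The constants $a$ and $c$ do not depend on $t$, and $2n_0/n<1$. This is a contradiction for small $t$.
\end{proof}

{\bf Bounded functions.} Fix $g$ from Lemma \ref{deg}, with spectral measure $\rho$. Then
$$\psi(t):=\la(\Gamma_{t/4}\otimes I)Qg,Qg\ra=\sum_{n=1}^dc_nt^n,\qquad c_n\ge0,\quad c_d>0,$$
for some $d\ge1$.

\begin{lemma}\label{gram}
For any sets $A_1,\dots,A_r\subset\R$ of measure one, there are functions $w_1,\dots,w_r$ on a probability space such that $|w_i|\le1$ and $\la w_i,w_l\ra=\psi(|A_i\cap A_l|)$ for all $i,l$.
\end{lemma}

\begin{proof}
Given the noise $\mathcal N$, do the following independently for each $i$. Choose $x_i$ by applying the Markov kernel $\Gamma_{1/2}$ to $x_{A_i}$, and then choose $z_i$ with law $\lambda_{x_i}$. For $i\ne l$, the pair $(z_i,z_l)$ has law $\nu_t$ with $t=|A_i\cap A_l|/4<1$. By Jensen's inequality and Lemma \ref{rev}, the probability that all the $z_i$ lie in $E_j$ equals
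$$\E\prod_{i=1}^r\Gamma_{1/2}u_j(x_{A_i})\ \ge\ \exp\Big(r\int\log\Gamma_{1/2}u_j\Big)\ \ge\ c^{2r}.$$

This bound does not depend on $j$. Given $\varepsilon>0$, choose $O$ so that $\|(I\otimes\tau_\kappa)Qg-Qg\|<\varepsilon$ for $\kappa\in O-O$, and then take $j$ large. Lemma \ref{shift}, applied to each of the finitely many pairs, gives points $z_i\in E_j$ whose levels $s_i$ satisfy
$$\Big|\int\theta^{s_i}\,\overline{\theta^{s_l}}\,d\rho-\psi(|A_i\cap A_l|)\Big|<2\varepsilon,\qquad i\ne l .$$

The sets $A_i$ were not assumed distinct. Repeat each of them $N$ times and average the corresponding $N$ functions $\theta^s$. The averages are bounded by $1$, and they satisfy the required equalities for all $i,l$, including $i=l$, up to $2\varepsilon+1/N$. The Gram matrices of $r$ functions bounded by $1$ form the convex hull of the compact set $\{(\zeta_i\overline{\zeta_l})_{i,l}:|\zeta_i|\le1\}$. This hull is closed, so we may let $\varepsilon\to0$ and $N\to\infty$.
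\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vectors
$$\Phi(A)=\bigoplus_{n=1}^d\sqrt{c_n}\,1_A^{\otimes n}\in\bigoplus_{n=1}^dL_2(\R^n)$$
have scalar products $\psi(|A\cap A'|)$. By Lemma \ref{gram}, for any finite family of sets of measure one there is a linear isometry $\Lambda$ from the span of their vectors $\Phi(A)$ into an $L_2$ space, with $|\Lambda\Phi(A)|\le1$ for every set of the family.

Fix $N$. Take pairwise disjoint intervals $I_i^0,I_i^1$ $(1\le i\le N^2)$ of length $1/(Nd)$ and $C_l^0,C_l^1$ $(2\le l\le d)$ of length $1/d$. For an $N$-element set $\mathcal I$ of indices and any $\alpha_i\in\{0,1\}$, put
$$C_1^0=\bigcup_{i\in\mathcal I}I_i^{\alpha_i},\qquad C_1^1=\bigcup_{i\in\mathcal I}I_i^{1-\alpha_i}.$$
Our finite family consists of all the sets $C_1^{\epsilon_1}\cup\dots\cup C_d^{\epsilon_d}$ obtained in this way.

In the following alternating sum all tensors of degree less than $d$ cancel:
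$$\sum_{\epsilon\in\{0,1\}^d}(-1)^{\epsilon_1+\dots+\epsilon_d}\,\Phi\big(C_1^{\epsilon_1}\cup\dots\cup C_d^{\epsilon_d}\big)=\sum_{i\in\mathcal I}(-1)^{\alpha_i}\Psi_i,$$
where
$$\Psi_i=\sqrt{c_d}\;d!\;{\rm Sym}\big((1_{I_i^0}-1_{I_i^1})\otimes(1_{C_2^0}-1_{C_2^1})\otimes\dots\otimes(1_{C_d^0}-1_{C_d^1})\big).$$
Changing a single $\alpha_i$ shows that $\Psi_i$ lies in the domain of $\Lambda$. Also $\|\Psi_i\|^2=c'/N$, where $c'=c_d\,d!\,(2/d)^d$.

Put $v_i=\Lambda\Psi_i$. Almost everywhere, $|\sum_{i\in\mathcal I}\pm v_i|\le2^d$ for all $\mathcal I$ and all choices of signs. Treating real and imaginary parts separately, we get
$$\sum_{i\in\mathcal I}|v_i|\le C:=2^{d+1}.$$
Thus at almost every point the $N$ largest of the numbers $|v_i|$ have sum at most $C$, and each of the others is at most $C/N$. Hence
$$\sum_{i=1}^{N^2}|v_i|^2\le C^2+N^2(C/N)^2=2C^2 .$$
Integrating, we obtain $c'N\le2C^2$, which is false for large $N$. So the only ergodic joining of $X$ and $Y$ is the product measure, and the two systems are disjoint.
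\end{proof}

\section{Rank of an action and its homoclinic groups}

From now on $T$ is an ergodic automorphism of a non-atomic space $(X,\mu)$. The groups $H(T)$ and $WH(T)$ are normalized by $T$. They are also full \cite[Theorem 2]{R19}: an automorphism that coincides piecewise with elements of the group belongs to the group.

\begin{lemma}\label{aper}
Each of the groups $H(T)$, $WH(T)$ is either trivial or contains an aperiodic automorphism.
\end{lemma}

\begin{proof}
Let $S\ne I$ belong to the group, and let $\Delta$ be the countable subgroup generated by all $T^{-n}ST^n$. The automorphism $T$ permutes the orbits of $\Delta$, so almost all of them have the same cardinality.

Suppose that the orbits are finite. Then
$$\eta=\int\sum_{x'\in\Delta x,\ x'\ne x}\delta_{(x,x')}\,d\mu(x)$$
is a finite $T\times T$-invariant measure vanishing on the diagonal. Put $\varepsilon=\mu\{Sx\ne x\}>0$, and choose a finite partition $\xi$ with $\sum_{A\in\xi}\eta(A\times A)<\varepsilon/2$. The law of $(T^nx,T^nSx)$, restricted to $\{Sx\ne x\}$, is dominated by $\eta$. So for every $n$, these two points lie in different atoms of $\xi$ with probability at least $\varepsilon/2$. This contradicts $S\in WH(T)$.

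Hence the orbits are infinite. The full group of a countable measure-preserving equivalence relation with infinite classes contains an aperiodic automorphism \cite[\S3]{Ke}.
\end{proof}

In particular, the aperiodicity assumption in \cite[Theorem 9]{R19} only amounts to $WH(T)\ne\{I\}$.

\begin{proof}[Proof of Theorem \ref{triv}]
If $H(T)\ne\{I\}$, Lemma \ref{aper} gives an aperiodic $S\in H(T)$. We first derive partial rigidity, by the method of \cite[\S4]{R19}.

Take towers with $\mu(D_j)\to\beta>0$, and define $L_j$ and $D_j^-$ as in \S3. Fix an integer $r>2/\beta$. The sets $S^{-i}D_j^-$, $0\le i\le r$, have total measure tending to a limit greater than $1$. After replacing $S$ by a power and passing to a subsequence, we may therefore assume that the sets $F_j=D_j^-\cap S^{-1}D_j^-$ have measure bounded away from zero.

Since $Sx\ne x$ almost everywhere, a fixed finite partition separates $x$ from $Sx$ with probability as close to $1$ as we wish. Its atoms are approximated on $D_j$ by unions of levels. Thus the set of $x\in F_j$ for which $x$ and $Sx$ lie on the same level has measure tending to zero.

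For $f\in L_2$, with approximations $f_j$ that are constant on levels, (\ref{hom}) gives
$$\int_{F_j}\frac1{L_j}\sum_{0\le l<L_j}\big|f_j(T^lSx)-f_j(T^lx)\big|\,d\mu\to0 .$$
The integrand depends only on the levels of $x$ and $Sx$. A diagonal argument over a countable dense set of functions now gives levels $p_j\ne q_j$ such that
$$\int_{W_j}|T^{q_j-p_j}f-f|\,d\mu\to0\quad\text{for all }f\in L_2,\qquad W_j=\bigsqcup_{0\le l<L_j}T^{p_j+l}B_j .$$
The sets $W_j$ are almost invariant, so ergodicity gives $\mu(W_j\cap A)\to\beta\mu(A)/2$. With $n_j=|q_j-p_j|$, we obtain
$$\liminf_j\mu(A\cap T^{-n_j}A)\ge\beta\mu(A)/2\qquad\text{for all }A .$$
As $T$ is aperiodic, this forces $n_j\to\infty$.

Choose $A$ of positive measure such that the sets $S^{-i}A$, $0\le i\le r$, are disjoint. By (\ref{hom}),
$$\mu(S^{-i}A\cap T^{-n_j}A)-\mu(A\cap T^{-n_j}A)\to0 .$$
Summing over $i$ gives $\mu(A)\ge(r+1)\beta\mu(A)/2$, contrary to the choice of $r$.
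\end{proof}

{\bf A rank one example.} We use approximation by conjugates of rotations, in the spirit of Anosov and Katok \cite{AK}. At each stage, the difference between $x$ and $Sx$ is stored in one of many coordinates, and that coordinate is visible only for a small fraction of the time.

\begin{proof}[Proof of Theorem \ref{ex}]
\emph{The space.} Define tori, with Haar measure, by
$$X_1=\R/\Z,\qquad G_l=(X_l\times\R/\Z)^{l^2},\qquad X_{l+1}=X_l\times G_l .$$
For $\omega=(v_i,u_i)_{i\le l^2}\in G_l$, call the index $i$ \emph{active} if $u_i\in[0,1/l)$. Put
$$\varphi(\omega)=\sum_{i\ \rm active}v_i,\qquad\pi_l(a,\omega)=a+\varphi(\omega).$$
The maps $\pi_l:X_{l+1}\to X_l$ preserve measure. Let $X$ be their inverse limit. A function on $X_l$ is regarded as a function on the later spaces and on $X$ by means of these maps.

The changes of variables $(a,\omega)\mapsto(\pi_l(a,\omega),\omega)$ identify $X$ with $X_l\times G_l\times G_{l+1}\times\cdots$. A rotation of $X_l$ by $\alpha_l$ thus defines an automorphism $T_l$ of $X$, acting trivially on the other coordinates. We shall take $\alpha_{l+1}=(\alpha_l,\gamma_l)$. For $\gamma_l=0$ we have $T_{l+1}=T_l$, and $T_{l+1}$ depends continuously on $\gamma_l$ in the weak topology. If the rotation by $\alpha_l$ is ergodic, then so is the rotation by $\alpha_{l+1}$ for almost every $\gamma_l$.

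\smallskip
\emph{Lifting automorphisms.} Given an automorphism $S_l$ of $X_l$, define $S_{l+1}$ as follows. For a point $(a,\omega)$, put $b=\pi_l(a,\omega)$. Add $S_lb-b$ to $v_i$, where $i$ is the first active index. If no index is active, add it to $a$.

Fix all the $u_i$, and use $b$ as a coordinate in place of the modified one. Then $S_{l+1}$ becomes $S_l\times{\rm Id}$. Hence $S_{l+1}$ is an automorphism, and $\pi_lS_{l+1}=S_l\pi_l$. The successive lifts define an automorphism $S$ of $X$.

Let $S^{(i)}$ be obtained in this way from a fixed ergodic rotation of $X_i$. If a function is invariant under all the $S^{(i)}$, its conditional expectation on every $X_i$ is constant. So the family $\{S^{(i)}\}$ is ergodic. We shall arrange that it lies in $WH(T)$.

\smallskip
\emph{The basic estimate.} Suppose that $S_l$ and a function $f$, $|f|\le1$, are defined on $X_l$. Put
$$e_l(c)=\int_{X_l}|f(S_lx+c)-f(x+c)|\,dx,\qquad\bar e_l=\int_{X_l}e_l(c)\,dc .$$
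The function $e_l$ is continuous and does not depend on the rotation vectors.

Let $x=(a,\omega)$ and $c'=(c,\omega')$ be points of $X_{l+1}$, and put $\delta=c+\varphi(\omega+\omega')-\varphi(\omega)$. Then $\pi_l(x+c')=b+\delta$. The point $\pi_l(S_{l+1}x+c')$ equals $S_lb+\delta$ in two cases: when $\omega$ has no active index, and when its first active index is also active for $\omega+\omega'$. Otherwise it equals $b+\delta$. Since $b$ is uniformly distributed and independent of $\omega$, we obtain
\begin{equation}\label{e}
e_{l+1}(c,\omega')\le\int e_l\big(c+\varphi(\omega+\omega')-\varphi(\omega)\big)\,d\omega,\qquad\bar e_{l+1}\le2\Big(\frac1l+\Big(1-\frac1l\Big)^{l^2}\Big).
\end{equation}
In particular, $\bar e_l\to0$.

\smallskip
\emph{Choice of the rotations.} Take a countable set of functions bounded by $1$, each defined on some $X_i$, whose span is dense in $L_2(X)$. List all pairs $(f,S^{(i)})$, with repetitions if necessary, so that the first $l$ pairs are defined on $X_l$.

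Take also a dense sequence of sets $A_l\subset X$, with $A_l$ defined on $X_l$. Let $\mathcal O_l$ be the set of automorphisms with the following two properties:
\begin{itemize}
\item there is a tower such that each of $X,A_1,\dots,A_l$ is at distance less than $1/l$ from a union of its levels;
\item some power with exponent at least $l$ moves each of $A_1,\dots,A_l$ by less than $1/l$.
\end{itemize}
The set $\mathcal O_l$ is weakly open, and every element of $\bigcap_l\mathcal O_l$ is rigid and of rank one. Ergodic rotations are rigid and have rank one \cite{dJ}. So $T_l\in\mathcal O_l$ whenever the rotation by $\alpha_l$ is ergodic.

Fix a complete metric for the weak topology. Start with an irrational $\alpha_1$, with $N_0=0$, and with $\mathcal U_0={\rm Aut}(X)$. Suppose that an ergodic rotation by $\alpha_l$ has been chosen, with $T_l$ in the interior of $\mathcal U_{l-1}$. By unique ergodicity there is $N_l>N_{l-1}$ such that, for the first $l$ pairs,
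$$\sup_c\frac1{N_l}\sum_{n=1}^{N_l}e_l(c+n\alpha_l)<\bar e_l+\frac1l .$$
Choose a closed neighbourhood $\mathcal U_l\subset\mathcal U_{l-1}\cap\mathcal O_l$ of $T_l$, of diameter less than $1/l$, such that for the same pairs
\begin{equation}\label{close}
\|f\circ\tilde T^n-f\circ T_l^n\|_1<1/l\qquad\text{for all }\tilde T\in\mathcal U_l,\ 1\le n\le N_l .
\end{equation}
By (\ref{e}), the inequality
\begin{equation}\label{block}
\sup_{c'}\frac1{N_l}\sum_{n=1}^{N_l}e_{l+1}(c'+n\alpha_{l+1})<\bar e_l+\frac1l
\end{equation}
holds when $\gamma_l=0$. By uniform continuity it holds for all small $\gamma_l$. Choose such a $\gamma_l$ so that the rotation by $\alpha_{l+1}$ is ergodic and $T_{l+1}$ lies in the interior of $\mathcal U_l$.

\smallskip
\emph{The limit.} The unique element $T$ of $\bigcap_l\mathcal U_l$ is rigid and of rank one. Fix a pair $(f,S)$ from our list, let $l$ be large, and let $N_l\le N\le N_{l+1}$. Use (\ref{close}) at stage $l+1$, cover $[1,N]$ by blocks of length $N_l$, and apply (\ref{block}). This gives
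$$\frac1N\sum_{n=1}^N\|f\circ T^n\circ S-f\circ T^n\|_1\le\frac1N\sum_{n=1}^Ne_{l+1}(n\alpha_{l+1})+\frac2l\le2\bar e_l+\frac4l .$$
The right side tends to zero. Hence all the $S^{(i)}$ lie in $WH(T)$, and this group is ergodic.

Countably many bounded non-negative sequences with zero Ces\`aro limits tend to zero along a common set $P$ of density one. For such a set, $H_P(T)$ also contains all the $S^{(i)}$.

Finally, an eigenfunction $f$ of $T$ satisfies $\|ST^nf-T^nf\|=\|Sf-f\|$ for every $S$. It is therefore invariant under $WH(T)$, and so it is constant. Thus $T$ is weakly mixing.
\end{proof}

\section{Concluding remarks and questions}

1. The automorphism of Theorem \ref{ex} shares with Gaussian and Poisson systems the ergodicity of the weakly homoclinic group. By Theorem \ref{main}, it is nevertheless disjoint from all the ergodic ones. By Theorem \ref{triv}, the set $P$ of density one in Theorem \ref{ex} cannot be cofinite.

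\medskip
2. Question 2 of \cite{R19} asks whether a non-trivial homoclinic group can be the full group of a periodic transformation. For ergodic $T$, Lemma \ref{aper} excludes this for $H(T)$ and $WH(T)$. Its proof also applies to $H_P(T)$, since it separates $T^nx$ from $T^nSx$ at every time $n$.

\medskip
3. Lemma \ref{shift} uses the fact that the towers are built over intervals. Our argument therefore says nothing about towers over arbitrary finite subsets of $\Z$, that is, about funny rank one. Can a Gaussian automorphism or a Poisson suspension have funny rank one?

\medskip
4. The example of Theorem \ref{ex} is rigid, as it must be by \cite[Theorem 9]{R19}. We do not know whether $H_P(T)$ can be ergodic for a mixing automorphism of rank one and a sparse set $P$.

\end{document}
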